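\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Baillon's ergodic theorem in CAT$(\kappa)$ spaces:\\ dimension two and a characterization of flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Baillon's nonlinear ergodic theorem holds in every complete CAT$(\kappa)$ space of dimension at most two, with the usual diameter bound if $\kappa>0$ and without local compactness. The bound on the dimension is optimal. In any dimension, sufficiently delayed barycenters of an orbit still converge weakly to a fixed point. Finally, for a Hadamard space $Y$, we show that the ergodic theorem holds in $L^2([0,1];Y)$ for some Lipschitz regular averaging method if and only if $Y$ is a closed convex subset of a Hilbert space.\\

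\noindent {\em MSC:} 47H25, 47H09, 53C23, 54F45.\\

\noindent {\em Keywords:} Nonlinear ergodic averages, CAT$(\kappa)$ spaces, barycenters, $\Delta$-convergence, covering dimension, summability methods.
\end{abstract}

\section{Introduction}

In this paper we study when the averages of an orbit of a nonexpansive mapping converge in a space of curvature bounded above. The model is the first nonlinear extension of von Neumann's mean ergodic theorem, due to Baillon.

\begin{theorem}\cite{Bai75}\label{thm-Baillon}
Let $C$ be a closed convex subset of a Hilbert space and let $T:C\to C$ be a nonexpansive mapping with a fixed point. For every $x\in C$, the means $\frac1n\sum_{k<n}T^kx$ converge weakly to a fixed point of $T$.
\end{theorem}

Br\'ezis and Browder \cite{BreBro76} extended this to general summability methods, and Bruck \cite{Bru79} gave a simple proof in uniformly convex spaces with a Fr\'echet differentiable norm.

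A second nonlinear version of the Ces\`aro means is the Halpern iteration, whose convergence in Hilbert spaces was proved by Wittmann \cite{Wit92}. This version passes to geodesic spaces very well. Saejung \cite{Sae10} treated CAT$(0)$ spaces and Pi\c{a}tek \cite{Pia11} treated CAT$(\kappa)$ spaces. Uniform rates of metastability for these two results were computed by Kohlenbach and Leu\c{s}tean \cite{KohLeu12} and by Leu\c{s}tean and Nicolae \cite{LeuNic16}, respectively. The Halpern iteration, however, applies $T$ to new points at each step and is not an average of the orbit $(T^kx)$.

For averages of the orbit itself, the natural choice is the barycenter, or Karcher mean. Liimatainen \cite{Lii12} showed that in a Hadamard space all weak cluster points of the barycenters are fixed points. Khatibzadeh and Pouladi proved convergence in locally compact Hadamard spaces \cite{KhaPou19}. They also proved it under the condition $(\overline{Q_4})$ that all sets $\{x: d(x,p)\le d(x,q)\}$ are convex \cite{KhaPou20}. Both papers state the general case as an open problem. The difficulty is that weak convergence in curved spaces does not behave well with respect to convex hulls (see \cite{LytPet23}).

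{\em We prove that Baillon's theorem holds in all CAT$(\kappa)$ spaces of dimension at most two, and that among the spaces $L^2([0,1];Y)$ it characterizes the flat ones, whatever regular Lipschitz method of averaging is used.}

The first result (Theorem \ref{thm-two}) assumes neither compactness nor convexity of half-spaces, and its proof is topological. An orbit with small steps that does not converge must drift forever. If it forms a nondegenerate triangle with two fixed points, this triangle sweeps out a three-dimensional set. In dimension two all such triangles therefore degenerate, and this identifies the limit. Dimension three is already too large (Proposition \ref{prop-three}).

In arbitrary dimension we obtain convergence of barycenters over windows that start late enough (Theorem \ref{thm-delay}). Delayed means were used by Bruck \cite{Bru79} as a step towards Theorem \ref{thm-Baillon}. In curved spaces the delay cannot be removed, and no other notion of mean helps (Theorem \ref{thm-flat}). Our constructions use orbits that drift at a decreasing speed, an idea familiar from the Hilbert space counterexamples to strong convergence \cite{GenLin75,Hun04,BauTun26}. Since Kirszbraun's extension theorem is not available, we lift such orbits to curved spaces by means of folding maps.

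{\em Throughout, $\N=\{0,1,2,\ldots\}$ and $\Fix(T)$ is the set of fixed points of $T$.}

\section{CAT$(\kappa)$ spaces}\label{sec-cat}

We refer to \cite{BriHae99} for the basic theory. We write $[x,y]$ for the geodesic segment from $x$ to $y$, $(1-t)x+ty$ for its points and $m(x,y)$ for its midpoint. Put $D_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$ and $D_\kappa=\infty$ otherwise. A {\em Hadamard space} is a complete CAT$(0)$ space. It is {\em flat} if it is isometric to a closed convex subset of a Hilbert space.

We call a subset $C$ of a complete CAT$(\kappa)$ space {\em admissible} if it is nonempty, bounded, closed and convex, with diameter less than $D_\kappa/2$. This is the setting of \cite{Pia11,LeuNic16}. A CAT$(\kappa)$ space is CAT$(\kappa')$ for all $\kappa'>\kappa$. After a change of scale, we may and do assume in all proofs about admissible sets that
\[\kappa=1\quad\text{and}\quad \operatorname{diam}C\le D<\pi/2.\]

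Let $x,y,z\in C$, $L=d(x,y)>0$, $v\in[x,y]$ and $s=d(x,v)$. Comparison with the sphere gives
\begin{equation}\label{comp1}
\sin L\,\cos d(z,v)\ge \sin(L-s)\cos d(z,x)+\sin s\,\cos d(z,y),
\end{equation}
or, equivalently,
\begin{equation}\label{comp2}
\cos d(z,v)\ge \cos s\,\cos d(z,x)+\frac{\sin s}{\sin L}\big(\cos d(z,y)-\cos L\,\cos d(z,x)\big).
\end{equation}
The function $d(z,\cdot)$ is convex on $C$. By \cite{Pia11} (see also \cite[Lemma 4.1]{LeuNic16}),
\begin{equation}\label{cone}
d((1-t)z+tx,(1-t)z+ty)\le d(x,y),\qquad t\in[0,1].
\end{equation}
By \cite[Proposition 3.1]{Oht07}, there is $c=c(D)>0$ such that every function $f=d(z,\cdot)^2$ satisfies
\begin{equation}\label{uc}
f((1-t)x+ty)\le(1-t)f(x)+tf(y)-c\,t(1-t)d(x,y)^2 .
\end{equation}
In a Hadamard space this holds everywhere with $c=1$. A nonnegative continuous function satisfying \eqref{uc} on a nonempty closed convex set has a unique minimizer $x_f$ there, and
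\begin{equation}\label{growth}
f(y)\ge f(x_f)+c\,d(x_f,y)^2 .
\end{equation}

The {\em barycenter} of points $x_k\in C$ with weights $a_k$ is the minimizer of $\sum_ka_kd(x_k,\cdot)^2$ on $C$. The {\em asymptotic center} of a sequence $(y_n)$ in $C$ is the minimizer of $\limsup_n d(y_n,\cdot)^2$. The sequence {\em $\Delta$-converges} to $y$ if $y$ is the asymptotic center of each of its subsequences. The same definitions apply to bounded sequences in Hadamard spaces, and in Hilbert spaces $\Delta$-convergence is weak convergence. Every sequence in $C$ has a $\Delta$-convergent subsequence \cite{Lim76,EspFer09}. Hence $(y_n)$ $\Delta$-converges to $y$ as soon as all its $\Delta$-convergent subsequences have the limit $y$.

Let $T:C\to C$ be nonexpansive. By uniqueness of the minimizer, the asymptotic center of $(y_n)$ is fixed by $T$ if $(y_n)$ is an orbit or if $d(y_n,Ty_n)\to0$. For $x\in C$ and $z\in\Fix(T)$ we put
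\[\rho_x(z)=\lim_{k}d(T^kx,z)=\inf_k d(T^kx,z).\]

We say that $C$ has {\em dimension} at most $n$ if all its compact subsets have covering dimension at most $n$. This agrees with Kleiner's geometric dimension \cite{Kle99}.

For a Hadamard space $Y$ and a probability space $\Omega$, let $L^2(\Omega;Y)$ be the space of square integrable, separably valued maps, with $d(g,g')^2=\int d(g(\omega),g'(\omega))^2$. It is a Hadamard space whose geodesics are formed pointwise \cite{Stu03}. Products always carry the $\ell^2$ metric.

\section{Main results}

Following Lorentz \cite{Lor48}, we use weights $a_{nk}\ge0$ such that each row has finite support, $\sum_ka_{nk}=1$, and
\begin{equation}\label{regular}
v_n:=\sum_k|a_{n,k+1}-a_{nk}|\to0 .
\end{equation}
Note that $\max_k a_{nk}\le v_n$. The {\em Ces\`aro barycenters} correspond to $a_{nk}=1/n$ for $k<n$.

\begin{theorem}\label{thm-two}
Let $C$ be an admissible set of dimension at most two, $T:C\to C$ nonexpansive and $x\in C$. Let $b_n$ be the barycenter of the points $T^kx$ with weights $a_{nk}$ satisfying \eqref{regular}. Then $(b_n)$ $\Delta$-converges to the asymptotic center $p$ of the orbit $(T^kx)$, which is a fixed point of $T$. Moreover, the nearest points to $b_n$ in $\Fix(T)$ converge strongly to $p$.
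\end{theorem}
\begin{proof}
The proof is given in Section \ref{sec-two}. Its steps are:
\begin{enumerate}
\item show that $b_n$ is an approximate fixed point (Lemma \ref{lem-approx});
\item show that orbits of approximate fixed points see $\Fix(T)$ as in a tree (Proposition \ref{prop-tree});
\item apply this to a suitable point of $[p,b_n]$.\qedhere
\end{enumerate}
\end{proof}

In a Hadamard space it suffices that $T$ has a fixed point, since balls around that point are invariant. Thus the theorem covers, for instance, all complete CAT$(0)$ square complexes, complete Euclidean buildings of rank two and products of two complete $\R$-trees. The dimension cannot be raised, whatever the curvature bound and the diameter.

\begin{proposition}\label{prop-three}
For every $\kappa\in\R$ there are complete separable CAT$(\kappa)$ spaces of dimension three and arbitrarily small diameter which carry a nonexpansive mapping with an orbit whose Ces\`aro barycenters do not $\Delta$-converge.
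\end{proposition}
\begin{proof}
See Section \ref{sec-three}.
\end{proof}

The next result needs no assumption on the dimension.

\begin{theorem}\label{thm-delay}
Let $C$ be admissible, $T:C\to C$ nonexpansive and $x\in C$. Let $b_{j,k}$ be the barycenter of $T^jx,\ldots,T^{j+k-1}x$ with equal weights. There are $q\in\Fix(T)$ and $J:\N\to\N$ such that $(b_{j_k,k})_k$ $\Delta$-converges to $q$ whenever $j_k\ge J(k)$ for all $k$.
\end{theorem}
\begin{proof}
See Section \ref{sec-delay}.
\end{proof}

The delay $J$ depends on the orbit. One may ask for a rule that works for all orbits, perhaps with another notion of mean or with weights that depend on the data. Recall that a sequence $(x_k)$ in a Hilbert space is {\em almost convergent} to $y$ if $\frac1n\sum_{k<n}x_{j+k}\to y$ in norm, uniformly in $j$.

\begin{definition}
An {\em averaging method} on a Hadamard space $X$ is a sequence of maps $M_n:X^{\N}\to X$, each depending on finitely many coordinates, such that:
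\begin{enumerate}
\item[(M1)] for some $\Lambda$, $d(M_n(\mathbf x),M_n(\mathbf x'))\le\Lambda\sup_kd(x_k,x_k')$ for all $n,\mathbf x,\mathbf x'$;
\item[(M2)] if $\mathbf x$ eventually lies in a flat closed convex subset of $X$ and is almost convergent there to $y$, then $M_n(\mathbf x)\to y$.
\end{enumerate}
\end{definition}

Barycenters with weights \eqref{regular} form an averaging method. Indeed, they move by at most $\sum_ka_{nk}d(x_k,x_k')$ when $\mathbf x$ is replaced by $\mathbf x'$ \cite[Theorem 6.3]{Stu03}, and on flat sets they are linear means, to which \cite{Lor48} applies. For the same reasons, Sturm's inductive means \cite{Stu03} and the barycenters of Es-Sahib and Heinich \cite{EsSHei99} and of Navas \cite{Nav13} give averaging methods.

\begin{theorem}\label{thm-flat}
Let $Y$ be a Hadamard space and $X=L^2([0,1];Y)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $Y$ is flat.
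\item[(ii)] For every nonexpansive $T:X\to X$ with a fixed point, the Ces\`aro barycenters of every orbit $\Delta$-converge.
\item[(iii)] There is an averaging method $(M_n)$ on $X$ such that $M_n((T^kx)_k)$ $\Delta$-converges for every $x\in X$ and every nonexpansive $T:X\to X$ with a fixed point.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm-Baillon} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) was just explained. We prove (iii)$\Rightarrow$(i) in Section \ref{sec-flat}.
\end{proof}

So if $Y$ is the hyperbolic plane, a tripod, or the symmetric space of positive definite $2\times2$ matrices, no averaging method satisfies the ergodic theorem in $L^2([0,1];Y)$. In particular, $J$ in Theorem \ref{thm-delay} cannot be chosen independently of the orbit. The Halpern iteration, in contrast, converges strongly in all these spaces \cite{Sae10}.

\section{Some technical lemmas}

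In this section $C$ is admissible and $T:C\to C$ is nonexpansive.

\begin{lemma}\label{lem-near}
Let $x,y,z\in C$ and $\delta\ge0$.
\begin{enumerate}
\item[(i)] If $v\in[x,y]$, $d(z,x)\le d(v,x)+\delta$ and $d(z,y)\le d(v,y)+\delta$, then $d(z,v)\le\pi\sqrt\delta$.
\item[(ii)] If $d(x,z)+d(z,y)\le d(x,y)+\delta$, then $d(z,v)\le\pi\sqrt\delta$ for some $v\in[x,y]$.
\item[(iii)] If $Tx=x$ and $v\in[x,y]$, then $d(v,Tv)\le\pi\sqrt{d(y,Ty)}$. In particular, $\Fix(T)$ is convex.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The case $x=y$ is clear. Otherwise \eqref{comp1} gives
\begin{align*}
\sin L\,\cos d(z,v)&\ge\sin(L-s)(\cos s-\delta)+\sin s\,(\cos(L-s)-\delta)\\
&\ge(1-2\delta)\sin L,
\end{align*}
and we use $1-\cos r\ge2r^2/\pi^2$. For (ii), apply (i) to the point $v$ with $d(x,v)=\min\{d(x,z),d(x,y)\}$. For (iii), apply (i) with $z=Tv$.
\end{proof}

The next estimate goes back to \cite{Lii12}.

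\begin{lemma}\label{lem-approx}
Let $b_n$ minimize $f_n=\sum_ka_{nk}d(T^kx,\cdot)^2$. Then $c\,d(b_n,Tb_n)^2\le2D^2v_n$.
\end{lemma}
\begin{proof}
We have
\[f_n(Tb_n)\le a_{n0}D^2+\sum_ka_{n,k+1}d(T^kx,b_n)^2\le f_n(b_n)+2D^2v_n.\]
Now use \eqref{growth}.
\end{proof}

The dimension enters only through the following classical fact.

\begin{lemma}\label{lem-cube}
Suppose that $C$ has dimension at most two and $\Phi:[0,1]^3\to C$ is continuous. Then the images of some two opposite faces of the cube intersect.
\end{lemma}
\begin{proof}
Otherwise we have three pairs of disjoint closed subsets of the compact set $\Phi([0,1]^3)$, whose dimension is at most two. By the Eilenberg--Otto theorem \cite[Theorem 1.7.9]{Eng78}, there are partitions between these pairs with empty intersection. Their preimages are partitions between the opposite faces of the cube. By Brouwer's theorem these have a common point \cite[Theorem 1.8.1]{Eng78}, a contradiction.
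\end{proof}

\section{Ergodic averages in dimension two}\label{sec-two}

\subsection{Orbits of approximate fixed points}

We assume the hypotheses of Theorem \ref{thm-two} and put $F=\Fix(T)$. In a tree, all geodesics from a point to a convex set pass through the nearest point. Orbits with small steps have this property asymptotically, up to a small error.

\begin{proposition}\label{prop-tree}
Let $\eps>0$ and $\delta=\eps^2/500$. Suppose that $d(w,Tw)\le\delta$, and let $o$ be the asymptotic center of the orbit of $w$. Then
\[\rho_w(z)\ge\rho_w(o)+d(o,z)-\eps\qquad\text{for all }z\in F.\]
\end{proposition}
\begin{proof}
Put $w_j=T^jw$ and $r=\rho_w(o)$. Suppose that $\rho_w(z)<r+d(o,z)-\eps$ for some $z\in F$. Since $\rho_w\ge r$ on $F$, we have $L:=d(o,z)>\eps$.

{\em Step 1: a limiting distance function.} For $a\in[0,r]$, let $u(a,j)$ be the point of $[o,w_j]$ at distance $a$ from $o$. Put $g_j(a)=d(u(a,j),z)$ and $e_j=d(o,w_j)-r$, so that $e_j\to0$. Lemma \ref{lem-near}(i), applied to $[o,w_{j+i}]$, gives
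\[d(T^iu(a,j),u(a,j+i))\le\pi\sqrt{e_j}.\]
Hence $g_{j+i}\le g_j+\pi\sqrt{e_j}$ for all $i$, and $(g_j)$ converges pointwise. The $g_j$ are convex and $1$-Lipschitz. So the convergence is uniform, and the limit $g$ is convex and $1$-Lipschitz, with $g(0)=L$ and $g(r)=\rho_w(z)$.

We claim that $g$ is nondecreasing. Let $z_s\in[o,z]\subseteq F$ be at distance $s$ from $o$. Then
\[d(u(a,j),z_s)\ge d(w_j,z_s)-d(w_j,u(a,j))\ge a-e_j .\]
Apply \eqref{comp2} to the segment $[o,z]$ and the point $u(a,j)$, and let $j\to\infty$:
\[\cos a\ge\cos s\,\cos a+\frac{\sin s}{\sin L}\big(\cos g(a)-\cos L\,\cos a\big).\]
Subtracting $\cos s\cos a$, dividing by $s$ and letting $s\to0$, we obtain $\cos g(a)\le\cos L\cos a\le\cos L$. Thus $g\ge g(0)$, and the claim follows by convexity.

The function $k(a)=a-g(a)+g(0)$ is concave, with $k(a)\le a$ and $k(r)>\eps$. In particular $\eps<r<2$. The average slope of $k$ on $[\eps/2,r]$ exceeds $\eps/4$, so its slope on $[0,\eps/2]$ is at least $\eps/4$. Therefore
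\begin{equation}\label{slope}
0\le g(a)-g(a')\le\Big(1-\frac\eps4\Big)(a-a'),\qquad 0\le a'\le a\le\frac\eps2 .
\end{equation}

{\em Step 2: a cube.} Join consecutive points of the orbit by geodesics to get a curve $w(t)$, $t\ge0$. For $t\in[j,j+1]$ we have $d(w(t),w_j)\le\delta$, so $d(o,w(t))>\eps/2$. For $a\le\eps/2$, let $u(a,t)\in[o,w(t)]$ be at distance $a$ from $o$. By \eqref{cone}, $d(u(a,t),u(a,j))\le2\delta$. Hence there is an integer $j_0$ such that
\begin{equation}\label{close}
|d(u(a,t),z)-g(a)|\le3\delta,\qquad a\le\eps/2,\ t\ge j_0 .
\end{equation}
Put $\alpha=\eps/4$ and $\beta=\eps/20$. There is an integer $j_1>j_0$ with
\begin{equation}\label{escape}
d(u(\alpha,j_0),u(\alpha,j_1))>4\beta .
\end{equation}
Indeed, otherwise $\limsup_jd(u(\alpha,j_0),w_j)\le4\beta+r-\alpha<r$, contrary to the choice of $o$.

For $(a,b,t)\in[\alpha,2\alpha]\times[0,\beta]\times[j_0,j_1]$, let $\Phi(a,b,t)$ be the point of $[u(a,t),z]$ at distance $b$ from $u(a,t)$. This is well defined because $d(u(a,t),z)\ge L-3\delta>\beta$, and $\Phi$ is continuous by \eqref{cone}.

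{\em Step 3: opposite faces have disjoint images.} On the face $a=\alpha$ we have $d(\Phi,o)\le\alpha+\beta$. On the face $a=2\alpha$ we have $d(\Phi,o)\ge2\alpha-\beta>\alpha+\beta$.

Suppose next that $\Phi(a,\beta,t)=\Phi(a',0,t')=u(a',t')$. Then $a'\ge a-\beta$, and \eqref{slope} and \eqref{close} give
\[g(a)-\Big(1-\frac\eps4\Big)\beta-3\delta\le d(u(a',t'),z)=d(u(a,t),z)-\beta\le g(a)+3\delta-\beta .\]
Thus $\eps^2/80\le6\delta$, which is false.

Suppose finally that $\Phi(a,b,j_0)=\Phi(a',b',j_1)$. Then $d(u(a,j_0),u(a',j_1))\le2\beta$. Hence $|a-a'|\le2\beta$ and $d(u(a,j_0),u(a,j_1))\le4\beta$. By \eqref{cone} the same bound holds with $\alpha$ in place of $a$, contrary to \eqref{escape}.

So $\Phi$ contradicts Lemma \ref{lem-cube}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-two}}

Let $f_n$ be as in Lemma \ref{lem-approx} and $R=\rho_x(p)$. Since $\max_ka_{nk}\to0$, we have $f_n(p)\to R^2$. Fix $\ell\in(0,D]$. We prove that for all large $n$,
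\begin{equation}\label{claim}
q\in F\ \text{ and }\ d(b_n,q)\le d(b_n,p)\quad\Longrightarrow\quad d(p,q)<\ell .
\end{equation}

Choose $s\in(0,\ell/2)$ and then $\eta\in(0,\ell)$ so small that
\[\cos s\,\cos\ell+\sin s\,\cot D\,(1-\cos\ell)\ge\cos(\ell-\eta).\]
This is possible because the left side equals $\cos\ell$ at $s=0$ and has positive derivative there. Next choose $\eps\in(0,\eta)$ with
\begin{equation}\label{epsilon}
\eps+2\pi D\sqrt{2\eps}<c(\eta-\eps)^2 .
\end{equation}
By Lemma \ref{lem-approx}, for all large $n$ we have
\[\pi\sqrt{d(b_n,Tb_n)}\le\eps^2/500\qquad\text{and}\qquad f_n(p)\le R^2+\eps .\]

Suppose that \eqref{claim} fails for such an $n$ and some $q$. Since $F$ and $d(b_n,\cdot)$ are convex, we may move $q$ along $[p,q]$ and assume that $d(p,q)=\ell$. Then $L:=d(p,b_n)\ge\ell/2$. Let $w\in[p,b_n]$ be at distance $s$ from $p$. As $d(q,b_n)\le L\le D$, inequality \eqref{comp2} yields
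\[\cos d(q,w)\ge\cos s\,\cos\ell+\sin s\,\cot L\,(1-\cos\ell)\ge\cos(\ell-\eta).\]
So $d(w,q)\le\ell-\eta$. Moreover, $f_n(w)\le f_n(p)$ by convexity, and $d(w,Tw)\le\eps^2/500$ by Lemma \ref{lem-near}(iii).

Let $o\in F$ be the asymptotic center of the orbit of $w$. Proposition \ref{prop-tree} with $z=q$ gives $d(o,q)\le\rho_w(q)+\eps\le\ell-\eta+\eps$. Hence
\begin{equation}\label{far}
d(o,p)\ge\eta-\eps .
\end{equation}
Choose $j$ with $d(T^jw,o)\le\rho_w(o)+\eps$. Proposition \ref{prop-tree} with $z=p$ gives
\[d(p,o)+d(o,T^jw)\le\rho_w(p)+2\eps\le d(p,T^jw)+2\eps .\]
By Lemma \ref{lem-near}(ii), $o$ lies within $\pi\sqrt{2\eps}$ of the segment $[p,T^jw]$.

The function $h=\sum_ka_{nk}d(T^{k+j}x,\cdot)^2$ is convex and $2D$-Lipschitz. It satisfies $h(p)\le f_n(p)$ and $h(T^jw)\le f_n(w)\le f_n(p)$. Therefore
\[h(o)\le R^2+\eps+2\pi D\sqrt{2\eps}.\]
On the other hand, $o$ is a fixed point, so \eqref{growth} and \eqref{far} give
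\[h(o)\ge\rho_x(o)^2\ge R^2+c(\eta-\eps)^2 .\]
This contradicts \eqref{epsilon}, and \eqref{claim} is proved.

By \eqref{claim}, the nearest points to $b_n$ in $F$ converge to $p$. If a subsequence of $(b_n)$ $\Delta$-converges to $q\ne p$, then $q\in F$ by Lemma \ref{lem-approx}. Also $d(b_n,q)<d(b_n,p)$ for infinitely many $n$, which contradicts \eqref{claim} with $\ell=d(p,q)$. Hence $(b_n)$ $\Delta$-converges to $p$.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop-three}}\label{sec-three}

By scaling, it suffices to treat $\kappa=-1$. In the hyperbolic plane, choose a segment $F$, a closed half-plane $A\supseteq F$ and a point $e\notin A$ such that $e'=P_Ae$ satisfies $P_Fe'\ne P_Fe$. Here $P$ denotes the nearest point projection. In the Euclidean plane one can take
\[F=[0,1]\times\{0\},\qquad A=\{(x,y):y\le x+1\},\qquad e=(0,3),\qquad e'=(1,2),\]
and all sufficiently small copies of this configuration work in the hyperbolic plane. Let $B$ be a small closed disc containing $F$, $e$ and $e'$. Put $h=d(e,e')$ and fix $\tau>0$ with
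\[2\tau<d(e',P_Fe)-d(e',P_Fe').\]
Choose $\eta\in(0,h)$ small, then $L$ large, and then $\eps>0$ small, so that
\begin{equation}\label{param}
\big(h+\eps L\sinh d(e',F)\big)^2-\Big(1-\frac{2h}{\eta L}\Big)(h-\eta)^2<\tau^2 .
\end{equation}

Let $\varphi=\sinh d(\cdot,A)+\eps\sinh d(\cdot,F)$ on $B$. Each of the two hyperbolic sines is a supremum of functions that solve $y''=y$ along geodesics, so $\varphi''\ge\varphi$ along geodesics in the generalized sense. Let $X=B\times_\varphi\R$ be the warped product, with length element $\sqrt{dy^2+\varphi(y)^2d\theta^2}$. The fibres over $F=\varphi^{-1}(0)$ are collapsed to points. By a theorem of Alexander and Bishop \cite[Theorem 2.2]{AleBis16}, a warped product with fibre $\R$ over a complete CAT$(-1)$ base, with a Lipschitz warping function $\varphi\ge0$ satisfying $\varphi''\ge\varphi$, is a complete CAT$(-1)$ space.

We have $d((y,\theta),z)=d(y,z)$ for $z\in F$, so $\operatorname{diam}X\le2\operatorname{diam}B$. The space $X\setminus F$ is homeomorphic to $(B\setminus F)\times\R$. Thus $X$ is separable, and it has dimension three by the countable sum theorem.

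Define $0=\theta_0<\theta_1<\cdots$ in blocks. The $j$th block consists of $N_j$ steps of length $L_j/N_j$, where $L_j=L$ for odd $j$ and $L_j=1/j$ for even $j$. With $n_j=N_1+\cdots+N_j$, choose the $N_j$ so that $L_j/N_j$ decreases and $N_j/n_j\to1$. Let $\psi:\R\to\R$ be piecewise affine, with $\psi(\theta_k)=\theta_{k+1}$ and $\psi(\theta)=\theta+\theta_1$ for $\theta\le0$. Then $\psi$ is $1$-Lipschitz and has no fixed point. So $T(y,\theta)=(y,\psi(\theta))$ is nonexpansive and $\Fix(T)=F$. Consider the orbit $x_k=(e,\theta_k)$, and let $b_n$ minimize $f_n=\frac1n\sum_{k<n}d(x_k,\cdot)^2$.

Along even $j$ we have $f_{n_j}(e,\theta_{n_j})\to0$. Hence $d(b_{n_j},(e,\theta_{n_j}))\to0$ by \eqref{growth}.

Now let $j$ be odd. A curve of length less than $h-\eta$ starting at $x_k$ stays in the region $\varphi>\eta$, so it changes $\theta$ by at most $h/\eta$. Thus any given point of $X$ is closer than $h-\eta$ to at most $1+2hN_j/(\eta L)$ points of the $j$th block. Along odd $j$ this gives
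\[\liminf f_{n_j}(b_{n_j})\ge\Big(1-\frac{2h}{\eta L}\Big)(h-\eta)^2,\qquad \limsup f_{n_j}(e',\theta_{n_j})\le(h+L\varphi(e'))^2 .\]
By \eqref{growth} and \eqref{param}, $d(b_{n_j},(e',\theta_{n_j}))<\tau$ for large odd $j$.

If $(b_n)$ $\Delta$-converged to $z$, then $z\in F$ by Lemma \ref{lem-approx}. The even blocks force $z=P_Fe$, and the odd blocks force $d(e',z)\le d(e',P_Fe')+2\tau$. This contradicts the choice of $\tau$.\hfill$\Box$

\section{Delayed averages}\label{sec-delay}

We prove Theorem \ref{thm-delay}. Put $F=\Fix(T)$ and
\[f_{j,k}=\frac1k\sum_{i<k}d(T^{j+i}x,\cdot)^2,\qquad V_{j,k}=f_{j,k}(b_{j,k}).\]
Since $f_{j+i,k}(T^ib_{j,k})\le V_{j,k}$, the numbers $V_{j,k}$ decrease in $j$ to a limit $V_k$. By \eqref{growth},
\[d(T^ib_{j,k},b_{j+i,k})\le e_{j,k}:=\sqrt{(V_{j,k}-V_k)/c}.\]
So for $z\in F$ we have $d(b_{j+i,k},z)\le d(b_{j,k},z)+e_{j,k}$ for all $i$. Hence $r_k(z)=\lim_jd(b_{j,k},z)$ exists and
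\begin{equation}\label{lower}
d(b_{j,k},z)\ge r_k(z)-e_{j,k},\qquad z\in F.
\end{equation}

For $l>k$, the functions $f_{j,l}$ and $\frac1l\sum_{i<l}f_{j+i,k}$ differ by at most $D^2k/l$. Evaluating them at $b_{j,l}$ and using \eqref{growth}, we get
\[V_{j,l}+\frac{D^2k}l\ge V_k+\frac cl\sum_{i<l}d(b_{j,l},b_{j+i,k})^2 .\]
Letting $j\to\infty$ gives
\[c\,(r_l(z)-r_k(z))^2\le V_l-V_k+D^2k/l,\qquad z\in F.\]
In particular $\liminf_lV_l\ge V_k$ for each $k$, so $(V_k)$ converges. The same inequality now shows that $(r_k)$ converges uniformly on $F$ to a function $r$. As $r^2$ satisfies \eqref{uc}, it has a unique minimizer $q$ on $F$.

Choose $J(k)$ such that $e_{j,k}\le1/k$ and $d(b_{j,k},q)\le r_k(q)+1/k$ for $j\ge J(k)$. Let $y_k=b_{j_k,k}$ with $j_k\ge J(k)$. Suppose that a subsequence of $(y_k)$ $\Delta$-converges to $z$. Then $z\in F$ by Lemma \ref{lem-approx}. Along this subsequence, \eqref{lower} gives
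\[r(z)\le\limsup d(y_k,z)\le\limsup d(y_k,q)\le r(q).\]
Thus $z=q$.\hfill$\Box$

\section{A characterization of flat spaces}\label{sec-flat}

\subsection{Some useful lemmas}

\begin{lemma}\label{lem-medial}
If a Hadamard space $Y$ is not flat, there are points $y_{\pm\pm}\in Y$ such that
\begin{align*}
q_0&:=m\big(m(y_{++},y_{-+}),m(y_{+-},y_{--})\big)\quad\text{and}\\
q_1&:=m\big(m(y_{++},y_{+-}),m(y_{-+},y_{--})\big)
\end{align*}
are distinct.
\end{lemma}
\begin{proof}
Suppose not. Taking $y_{++}=y_{+-}=z$, we get $m(m(z,x),m(z,y))=m(z,m(x,y))$ for all $x,y,z$. Fix $x,y\ne z$, put $w=m(x,y)$, and write $x_t=(1-t)z+tx$, and similarly $y_t$ and $w_t$. By induction, $m(x_t,y_t)=w_t$ for $t=2^{-k}$.

Let $a=d(z,x)$, $b=d(z,y)$, and let $\gamma$ be the Alexandrov angle at $z$ between $x$ and $y$. Define $s\ge0$ by $4s^2=a^2+b^2+2ab\cos\gamma$, and put $G=\frac12(d(x,\cdot)^2+d(y,\cdot)^2)$. The first variation formula \cite[Corollary II.3.6]{BriHae99} gives $d(x,y_t)^2=a^2-2tab\cos\gamma+o(t)$, and likewise for $d(y,x_t)$. So, for $t=2^{-k}$,
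\[G(w_t)\le\tfrac12\big(G(x_t)+G(y_t)\big)=G(z)-2ts^2+o(t).\]
If $w=z$, this shows that $s=0$. Otherwise let $\alpha$ and $\beta$ be the angles at $z$ from $w$ to $x$ and to $y$. Since $\alpha+\beta\ge\gamma$, we have $a\cos\alpha+b\cos\beta\le2s$. (Decrease the angles until $\alpha+\beta=\gamma$ and apply the Cauchy--Schwarz inequality in the plane.) The first variation formula now gives
\[G(w_t)\ge G(z)-2ts\,d(z,w)+o(t).\]
In both cases $d(z,w)\ge s$. As $\gamma$ is at most the comparison angle,
\[d(z,w)^2\ge s^2\ge\tfrac12a^2+\tfrac12b^2-\tfrac14d(x,y)^2 .\]
Thus \eqref{uc} with $c=1$ is an equality for $t=1/2$, and hence for all $t$.

Fix $o\in Y$. The symmetric kernel $K(x,y)=\frac12(d(o,x)^2+d(o,y)^2-d(x,y)^2)$ is then affine along geodesics in each variable. It is also positive semidefinite. To see this, consider $\sum\lambda_i\lambda_jK(x_i,x_j)$. Since $K(o,\cdot)=0$, we may assume that $\sum\lambda_i=0$, and after scaling that the positive $\lambda_i$ add up to $1$. The sum then equals $K(P,P)-2K(P,N)+K(N,N)=d(P,N)^2$, where $P$ and $N$ are iterated convex combinations of the points with positive and negative coefficients. So $Y$ embeds isometrically in a Hilbert space. The image is complete and geodesic, hence closed and convex, a contradiction.
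\end{proof}

Let $H$ be a Hilbert space, $\nu\in H$ a unit vector and $\iota$ the reflection in $\nu^\perp$. The {\em fold} along $\nu$ sends $a$ to itself if $\langle a,\nu\rangle\ge0$, and to $\iota a$ otherwise. It is nonexpansive. The next lemma lifts it to a curved space.

\begin{lemma}\label{lem-fold}
Let $Z$ be a Hadamard space with an isometric involution, also denoted by $\iota$. There is a nonexpansive $\Phi:H\times Z\to H\times Z$ such that, whenever $d(g,\iota g)\le\|a-\iota a\|$,
\[\Phi(a,g)=\begin{cases}(a,g)&\text{if }\langle a,\nu\rangle\ge0,\\(\iota a,\iota g)&\text{if }\langle a,\nu\rangle\le0.\end{cases}\]
\end{lemma}
\begin{proof}
Define a map $(s,\delta)\mapsto(s',\delta')$ on $\R\times[0,\infty)$ by
\[(s',\delta')=\begin{cases}(s,\delta)&\text{if }s\ge\delta,\\(\delta,s)&\text{if }|s|\le\delta,\\(-s,-\delta)&\text{if }s\le-\delta.\end{cases}\]
It is continuous and piecewise isometric, hence nonexpansive, and $|\delta'|\le\delta$. Given $(a,g)$, put $s=\langle a,\nu\rangle$ and $\delta=\frac12d(g,\iota g)$. Let $g'$ be the point of $[g,\iota g]$ at signed distance $\delta'$ from the midpoint, counted positively towards $g$. Set $\Phi(a,g)=(a+(s'-s)\nu,g')$. This map has the required values.

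Take two points $(a_i,g_i)$, $i=1,2$, and write $\delta_i'=t_i\delta_i$ with $|t_i|\le1$. Put $P=d(g_1,g_2)^2$ and $Q=d(g_1,\iota g_2)^2$. Reshetnyak's quadruple inequality \cite[Proposition 2.4]{Stu03} states that
\[d(x_1,x_3)^2+d(x_2,x_4)^2\le d(x_2,x_3)^2+d(x_4,x_1)^2+2d(x_1,x_2)d(x_3,x_4).\]
Applied to $g_1,\iota g_1,\iota g_2,g_2$, it gives $Q\le P+4\delta_1\delta_2$. Using \eqref{uc} with $c=1$ in both variables, we obtain
\begin{align*}
d(g_1',g_2')^2&\le\frac{1+t_1t_2}2P+\frac{1-t_1t_2}2Q-(1-t_1^2)\delta_1^2-(1-t_2^2)\delta_2^2\\
&\le P-(\delta_1-\delta_2)^2+(\delta_1'-\delta_2')^2 .
\end{align*}
Since the planar map is nonexpansive, $(s_1'-s_2')^2+d(g_1',g_2')^2\le(s_1-s_2)^2+P$. The components of $a_i$ orthogonal to $\nu$ are unchanged, so $\Phi$ is nonexpansive.
\end{proof}

\subsection{Proof of Theorem \ref{thm-flat}}

Suppose that $Y$ is not flat, and let $(M_n)$ be an averaging method on $X$. We construct an orbit on which it does not $\Delta$-converge. The orbit has two parameters which drift in turn, so that $(M_n)$ takes the midpoints of Lemma \ref{lem-medial} alternately in the two different orders.

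Take $y_{\pm\pm}$, $q_0$, $q_1$ from Lemma \ref{lem-medial}. After rescaling, the four points and their closed convex hull have diameter at most $1$. For $\tau\in\{+,-\}$ put
\[m^0_\tau=m(y_{+\tau},y_{-\tau}),\qquad m^1_\tau=m(y_{\tau+},y_{\tau-}),\]
so that $q_i=m(m^i_+,m^i_-)$. Fix $\eps>0$ so small that $\eps'=(2\Lambda+1)\eps$ satisfies
\begin{equation}\label{gap}
2\eps'+4\eps'^2<\tfrac14d(q_0,q_1)^2 .
\end{equation}

\medskip\noindent{\em Step 1: an equivariant map.}
Let $\gamma^0(s)$ and $\gamma^1(s)$, for rational $s\ge0$, be two independent stationary Markov processes on the probability space $[0,1]$, with values $\pm1$, mean zero and covariance $e^{-|s-s'|}$. Let $H^i\subseteq L^2[0,1]$ be the closed span of $\gamma^i$ and $H=H^0\oplus H^1$. We write $a=a^0+a^1$ accordingly. Apply the Gram--Schmidt process to an enumeration of all $\gamma^i(s)$ to get an orthonormal basis of $H$.

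Let $\Omega=\R^{\N}$ carry the standard Gaussian measure. For $a\in H$ with coordinates $\alpha_j$, put $G(a)(\omega)=\sum_j\alpha_j\omega_j$. For unit vectors with $\langle a,a'\rangle\ge0$, Sheppard's formula gives
\begin{equation}\label{sheppard}
0\le\int\sgn G(a)\,\sgn G(a')=\frac2\pi\arcsin\langle a,a'\rangle\le\langle a,a'\rangle .
\end{equation}
Let $Z=L^2(\Omega;Y)$. Call an orthogonal operator $O$ on $H$ {\em finitary} if it preserves $H^0$ and $H^1$ and fixes all but finitely many basis vectors. Such an operator acts on $\Omega$ and preserves the measure. It therefore acts isometrically on $Z$ by $Og=g\circ O^{-1}$.

Choose a Lipschitz map $\xi$ from $\R^2$ into the convex hull of the four points, with $\xi(s,t)=y_{\sgn s,\sgn t}$ outside a thin neighbourhood of the axes. It is obtained by interpolating along geodesics, first in $s$ and then in $t$. Define
\[\Xi(a)=\xi(G(a^0),G(a^1)),\qquad\Xi_0(a)=y_{\sgn G(a^0),\,\sgn G(a^1)} .\]
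If the neighbourhood is thin enough, then $d(\Xi(a),\Xi_0(a))\le\eps$ whenever $\|a^0\|=\|a^1\|=1$. Moreover, $\Xi(Oa)=O\Xi(a)$ for finitary $O$, and there is $\lambda>0$ with
\[\lambda\,d(\Xi(a),\Xi(a'))\le\|a-a'\|,\qquad a,a'\in H.\]

Let $W=H\times\lambda Z$, where $\lambda Z$ is $Z$ with its metric multiplied by $\lambda$. Put $\hat a=(a,\Xi(a))\in W$, so that $d(\hat a,\hat a')\le\sqrt2\,\|a-a'\|$. We say that a map $S:H\to H$ {\em lifts} if there is a nonexpansive $\hat S:W\to W$ with $\hat S\hat a=\widehat{Sa}$ for all $a$. Finitary operators lift. By Lemma \ref{lem-fold}, so does every fold whose reflection $\iota$ is finitary, because
\[\lambda\,d(\Xi(a),\iota\,\Xi(a))=\lambda\,d(\Xi(a),\Xi(\iota a))\le\|a-\iota a\|.\]

\medskip\noindent{\em Step 2: an embedding in $X$.}
Let $B=\{a\in H:|a|\le2\text{ a.e.}\}$ and $C=B\times\lambda Z$, a closed convex subset of $W$. Let $\chi:[-2,2]\to Y$ be a geodesic of constant speed $\mu>0$. Split $[0,1]$ into intervals $I_1,I_2$ with $|I_2|=\lambda^2\mu^2|I_1|$. With normalized measures, identify $I_1$ with $[0,1]$ and $I_2$ with $\Omega$. Send $(a,g)\in C$ to the map that equals $\chi\circ a$ on $I_1$ and $g$ on $I_2$. This multiplies all distances by $\mu|I_1|^{1/2}$. We divide the metric of $X$ by this constant, which affects neither (M1) nor (M2). Then $C$ is a closed convex subset of
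\[X=X_1\times\lambda Z,\]
where $X_1$ is a rescaled copy of $L^2(I_1;Y)$.

\medskip\noindent{\em Step 3: a sequence on which the method oscillates.}
We define points
\[a_n=\gamma^0(s_n^0)+\gamma^1(s^1_n)\in B,\qquad p_n=(a_n,\Xi_0(a_n))\in C\]
in stages $k=1,2,\ldots$, starting from $n_0=r_0=0$ and $s^0_0=s^1_0=0$. Let $i\in\{0,1\}$ be the parity of $k$, and suppose that $a_n$ is defined for $n\le n_{k-1}$. Choose a rational $h_k>0$ with
\begin{equation}\label{speed}
2n_{k-1}\sqrt{h_k}\le2^{-k}\lambda\eps .
\end{equation}
Continue the sequence provisionally forever, increasing $s^i_n$ by $h_k$ at each step and keeping $s_n^{1-i}$ constant. Put
\[w_k=\gamma^{1-i}(s^{1-i}_{n_{k-1}}),\qquad\tau_k=\sgn G(w_k),\qquad g_k=m^i_{\tau_k}\in Z .\]

Suppose that $i=0$; the case $i=1$ is symmetric. For $n\ge n_{k-1}$, the point $\Xi_0(a_n)$ belongs to
\[K=\{g\in Z: g(\omega)\in[y_{+\tau_k(\omega)},y_{-\tau_k(\omega)}]\text{ a.e.}\}.\]
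The signed distance from the midpoint identifies $K$ with a closed convex subset of $L^2(\Omega)$. Under this identification $g_k$ becomes $0$, and $\Xi_0(a_n)$ becomes a fixed bounded function times $\sgn G(\gamma^0(s^0_n))$. By \eqref{sheppard}, the average of any $N$ consecutive terms of $(\gamma^0(s_n^0))$, or of $(\sgn G(\gamma^0(s^0_n)))$, has squared norm at most $\frac1N\sum_{j\in\mathbb Z}e^{-h_k|j|}$. Hence $\mathbf p=(p_n)$ eventually lies in the flat set $B\times\lambda K$ and is almost convergent there to $(w_k,g_k)$.

By (M2), there is $r_k>r_{k-1}$ with
\begin{equation}\label{osc}
d\big(M_{r_k}(\mathbf p),(w_k,g_k)\big)\le\lambda\eps .
\end{equation}
Choose $n_k\ge n_{k-1}+1/h_k$ so large that $M_{r_k}$ depends only on coordinates up to $n_k$, and discard the provisional terms beyond $n_k$. The final sequence $\mathbf p$ satisfies \eqref{osc} for all $k$, and $s_n^0,s_n^1\to\infty$.

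\medskip\noindent{\em Step 4: a nonexpansive mapping whose orbit follows the sequence.}
Fix $k$ of parity $i$. Put $N=n_k-n_{k-1}$ and $v_j=\gamma^i(s^i_{n_{k-1}}+jh_k)$ for $0\le j\le N$, and let $V$ be the span of these vectors. Since $\langle v_j,v_l\rangle=e^{-h_k|j-l|}$, there is an orthogonal operator $U$, equal to the identity on $V^\perp$, with $Uv_j=v_{j+1}$ for $j<N$. For $1\le j\le N$,
\[\langle v_j,v_N-Uv_N\rangle=\langle v_j-v_{j-1},v_N\rangle>0 .\]
So the fold along the normalized vector $v_N-Uv_N$ fixes $v_1,\ldots,v_N$ and sends $Uv_N$ to $v_N$. Let $S_k$ be $U$ followed by this fold. It lifts by Step 1. We have $S_kv_j=v_{j+1}$ for $j<N$, $S_kv_N=v_N$, and
\[S_k(tv+u)=tS_kv+u\qquad\text{for }t\ge0,\ v\in V,\ u\perp V.\]
By the form of the covariance, the orthogonal projection of $a_n$ on $V$ is $tv_0$ if $n\le n_{k-1}$ and $tv_N$ if $n\ge n_k$, for some $t\in(0,1]$. As $\|v_1-v_0\|\le\sqrt{2h_k}$, we conclude that
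\[
\begin{array}{ll}
\|S_ka_n-a_n\|\le\sqrt{2h_k}&\text{if }n\le n_{k-1},\\[2pt]
S_ka_n=a_{n+1}&\text{if }n_{k-1}\le n<n_k,\\[2pt]
S_ka_n=a_n&\text{if }n\ge n_k .
\end{array}
\]
Let $n_{k-1}\le n<n_k$. Then $S_1\cdots S_ka_n=a_{n+1}$. Since all $S_l$ are nonexpansive, for $j\ge k$ we get
\begin{equation}\label{step}
d(\hat S_1\cdots\hat S_j\hat a_n,\hat a_{n+1})\le\sqrt2\sum_{l>k}\|S_la_n-a_n\|\le2\sum_{l>k}\sqrt{h_l}.
\end{equation}

All $\hat S_l$ fix $\hat0\in C$. So for $y\in W$, the bounded sequence $(\hat S_1\cdots\hat S_jy)_j$ defines a point of the ultrapower of $W$ along a fixed free ultrafilter. This ultrapower is a Hadamard space containing $C$ as a closed convex subset, and the projection onto $C$ is nonexpansive \cite[II.3.10 and II.2.4]{BriHae99}. Let $Ty$ be the projection of that point onto $C$. Then $T:C\to C$ is nonexpansive and fixes $\hat0$. We extend it to $X$ by first projecting onto $C$.

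The bound \eqref{step} holds for $d(T\hat a_n,\hat a_{n+1})$ as well. By \eqref{speed}, the orbit $\mathbf x=(T^n\hat a_0)$ therefore satisfies
\[d(x_n,\hat a_n)\le2\sum_k(n_k-n_{k-1})\sum_{l>k}\sqrt{h_l}=2\sum_ln_{l-1}\sqrt{h_l}\le\lambda\eps .\]
Hence $d(x_n,p_n)\le2\lambda\eps$ for all $n$. Let $z_n\in Z$ be the second component of $M_n(\mathbf x)$. By (M1) and \eqref{osc},
\begin{equation}\label{near}
d(z_{r_k},g_k)\le\eps'\qquad\text{for all }k.
\end{equation}

\medskip\noindent{\em Step 5: divergence.}
Suppose that $(M_n(\mathbf x))$ $\Delta$-converges. Then $(z_n)$ $\Delta$-converges to the second component $g$ of the limit. To see this, pass to subsequences along which the distances in each factor converge, and compare the limit with points that have the same first component.

Let $k\to\infty$ with fixed parity $i$. The functions $\tau_k$ are bounded, and by \eqref{sheppard} $\int\tau_k\tau_l\to0$ for each $l$ of the same parity. So $\tau_k\to0$ weakly in $L^2(\Omega)$. For every $g'\in Z$ it follows that
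\[d(g_k,g')^2\longrightarrow\Psi(g'):=\frac12\int\big(d(g'(\omega),m^i_+)^2+d(g'(\omega),m^i_-)^2\big).\]
Regard $q_i$ as a constant element of $Z$. Then $\Psi(q_i)\le\frac14$, and \eqref{uc} gives $\Psi(g)\ge\Psi(q_i)+d(g,q_i)^2$. Since $g$ is the asymptotic center of $(z_{r_k})$, \eqref{near} gives $\sqrt{\Psi(g)}\le\sqrt{\Psi(q_i)}+2\eps'$. Therefore, by \eqref{gap},
\[d(g,q_i)^2\le2\eps'+4\eps'^2<\tfrac14d(q_0,q_1)^2 .\]
This holds for both $i=0$ and $i=1$, which contradicts the triangle inequality.\hfill$\Box$

\end{document}
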